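\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ld}{\operatorname{ld}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Classification of isotrivial polynomials from $\Cc^2$ to $\Cc$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $f:\Cc^2\to\Cc$ be a non-constant polynomial. Its \emph{bifurcation set} $\B=\B(f)$ is the smallest set of values outside of which $f$ is a locally trivial fibration. This set is finite. We call its elements the \emph{critical values} of $f$, whether they come from affine singularities or from infinity. We write $\F_c$ for the curve $f^{-1}(c)$ and $\F$ for a generic fiber. Two polynomials are \emph{topologically equivalent}, $f\approx f'$, if $f'\circ\Phi=\Psi\circ f$ for some homeomorphisms $\Phi$ of $\Cc^2$ and $\Psi$ of $\Cc$. We write $f\sim f'$ if $\Phi$ and $\Psi$ can be taken to be polynomial automorphisms.

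A.~Bodin \cite{Bo} classified the \emph{reduced} polynomials with one critical value up to topological equivalence. We first remove the assumption that $f$ is reduced. We then allow any number of critical values, provided that the monodromy contains no non-abelian free group.

In the following table $p,q\ge1$ are coprime, $a,b\ge0$, $n\ge1$ and $1\le m_1\le\dots\le m_n$. The $\alpha_i$ are distinct non-zero complex numbers, and $\sigma=x^sy+\ell(x)$ with $s\ge1$, $\ell\in\Cc[x]$, $\ell(0)\ne0$.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|l|m{15.5em}|}\hline
II & $x^ay^b\prod_{i=1}^n(x^p-\alpha_iy^q)^{m_i}$ &
$p>q>1$;\newline or $p>q=1$, $b=0$, $n\ge2$;\newline or $p=q=1$, $a=b=0$, $n\ge3$\\ \hline
III & $x^a\sigma^b\prod_{i=1}^n(x^p-\alpha_i\sigma^q)^{m_i}$ &
$q>1$; or $q=1$, $b=0$, $n\ge2$\\ \hline
IV & $x^ay^b\prod_{i=1}^n(x^py^q-\alpha_i)^{m_i}$ &
$aq>bp$ and $(b,q,n)\ne(0,1,1)$\\ \hline
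V & $x^a\sigma^b\prod_{i=1}^n(x^p\sigma^q-\alpha_i)^{m_i}$ &
$b\ge1$ and $aq\ne bp$\\ \hline
\end{tabular}
\end{center}

\begin{thmA}
A non-constant polynomial, reduced or not, has at most one critical value if and only if it is topologically equivalent to one of the following:
\begin{itemize}
\item $x^a$, with $a\ge1$;
\item $\prod_{i=1}^n(x-i)^{a_i}\cdot\big(y\prod_{i=1}^n(x-i)^{s_i}+1\big)^b$, where $n,b,a_i\ge1$, $s_i\ge0$, the pairs $(a_i,s_i)$ are in lexicographic order, and $a_1\ge b$ if $n=1$ and $s_1=0$;
\item a polynomial of the table with $\alpha_i=i$ and $\ell=1$, and with $a\ge1$ in rows \textup{III} and \textup{V}.
\end{itemize}
The polynomials of this list are pairwise inequivalent.
\end{thmA}

The reduced members of the list are those of \cite{Bo}, with two small corrections to the statement in its arXiv version. The polynomials $\prod_{i=1}^n(x^p-iy)$ with $n,p\ge2$ have to be added, and $x(x^p-y)$ is equivalent to $xy$.

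A polynomial is \emph{primitive} if its generic fiber is connected. Any polynomial can be written $P\circ h$ with $P\in\Cc[t]$ and $h$ primitive. It is \emph{isotrivial} if all but finitely many fibers of $h$ are isomorphic algebraic curves. This is a topological condition: it holds exactly when the geometric monodromy group of $h$ contains no non-abelian free group (Lemma~\ref{lem:mon}). With one critical value this group is cyclic, so Theorem~A is a special case of the classification of isotrivial polynomials. To state it, we define six types of \emph{normal forms}.

\smallskip\noindent\emph{Type} I. Here $f=A(x)\sigma^b$ with $\sigma=Q(x)y+R(x)$ and $Q\ne0$. Either $b=1$ and $A=1$, or $b\ge2$ and the following hold:
\begin{itemize}
\item $Q$ and $R$ are coprime;
\item $b$ and the multiplicities of the roots of $A$ have no common divisor;
\item $\deg A>b$ if $Q$ is constant and $A$ has a single root.
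\end{itemize}
For each root $\alpha$ of $AQ$, the line $x=\alpha$ lies in a fiber, with some multiplicity $a\ge1$. We attach to it the pair $(a,s)$, where $s=\ord_\alpha Q$ if $A(\alpha)=0$ and $s=\ord_\alpha Q-a$ otherwise. The \emph{label} of a value $c$ is the multiset of the pairs attached to the lines in $\F_c$. The number of critical values is arbitrary.

\smallskip\noindent\emph{Types} II--V. These are the polynomials of the table for which $a,b,m_1,\dots,m_n$ have no common divisor. In types III and V with $a=0$, the line $x=0$ lies in a second critical fiber, with some multiplicity $j$, $1\le j\le s$.

\smallskip\noindent\emph{Type} VI. Here $f=\gamma\,\tau^{n+\epsilon}$, where $n\ge1$, $\epsilon\in\{0,1\}$ and
$$\sigma=xy+1,\qquad \tau=1-x\sigma,\qquad \gamma=(\sigma\tau^n-1)/x .$$

The \emph{numerical data} of a normal form are its type together with
\begin{itemize}
\item $b$ in type I;
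\item $a,b,p,q$, the $m_i$, and $s$ and $j$ when they are defined, in types II--V;
\item $n$ and $\epsilon$ in type VI.
\end{itemize}
A homeomorphism $\Psi$ of $\Cc$ is \emph{admissible} for two normal forms $f,f'$ if they have the same numerical data, $\Psi(\B(f))=\B(f')$, $\Psi$ preserves the labels in type I, and $\Psi(0)=0$ except possibly in type I with $b=1$.

\begin{thmB}
\begin{enumerate}
\item Normal forms are primitive and isotrivial. Every isotrivial polynomial equals $P\circ f\circ\Phi$, where $P\in\Cc[t]$, $f$ is a normal form and $\Phi$ is a diffeomorphism of $\Cc^2$.
\item Let $f,f'$ be normal forms and let $P,P'\in\Cc[t]$ be non-constant. Then $P\circ f\approx P'\circ f'$ if and only if $\Theta\circ P=P'\circ\Psi$ for some homeomorphism $\Theta$ of $\Cc$ and some admissible $\Psi$. In particular, the numerical data and the labels are complete invariants of primitive isotrivial polynomials.
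\item Outside type \textup{II}, the equivalence in \textup{(2)} can be realized by $C^\infty$ diffeomorphisms.
\end{enumerate}
\end{thmB}

We do not classify the polynomials whose monodromy contains a non-abelian free group. For these, even two critical values are as hard as the general problem over $\overline{\mathbb Q}$. Indeed, if $h$ is primitive with algebraic coefficients, Belyi's argument \cite{Be} gives a polynomial $P$ with $\B(P\circ h)\subset\{0,1\}$, and the topological type of $P\circ h$ determines that of $h$ (Lemma~\ref{lem:stein}).

The \emph{algebraic} description of isotrivial polynomials is due to S.~Kaliman \cite{K1} and M.~Za\u{\i}denberg \cite{Z1,Z2}. For rational fibers see also \cite{Sa,MS,K2,NN}; in particular the generic fiber in type VI is a thrice-punctured sphere, a case studied by H.~Saito. We claim no novelty for the algebraic normal forms. We derive them in Sections~\ref{sec:ess}--\ref{sec:one} because we need their exact shape.

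The new part is the topological classification, in Section~\ref{sec:topo}. Where \cite{Bo} compares resolution graphs, we construct the homeomorphisms directly, viewing $\Cc^2$ as an affine modification \cite{KZ} of a plane with a linear $\Cc^*$-action. We distinguish the normal forms by linking numbers at infinity, in the spirit of W.~Neumann \cite{N}.

\section{Preliminaries}

A \emph{line} (an \emph{annulus}) is a closed curve in $\Cc^2$ isomorphic to $\Cc$ (to $\Cc^*$). We use three classical results.

\begin{theorem}\label{th:classical}
\begin{enumerate}
\item \textup{(Abhyankar--Moh, Suzuki \cite{AM,Su})} A line has equation $x=0$ in suitable coordinates.
\item \textup{(Saito, Suzuki; see \cite{Sa,MS})} A primitive polynomial with generic fiber $\Cc^*$ satisfies $f\sim x^ay^b$ or $f\sim x^a(x^sy+\ell(x))^b$, with $a,b,s\ge1$ and $\ell(0)\ne0$.
\item \textup{(Za\u{\i}denberg--Lin \cite{ZL}; see \cite{Z1,Bo} for reducible curves)} A connected and simply connected curve that contains no line has equation $\prod_i(x^p-\alpha_iy^q)=0$ in suitable coordinates, with $p,q\ge2$ coprime and $\alpha_i\neq0$.
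\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:stein}
Let $f=P\circ h$ and $f'=P'\circ h'$ with $h,h'$ primitive.
\begin{enumerate}
\item If $\B(f)\subset\{0\}$, then $f$ is a power of a primitive polynomial $h_1$ with $\B(h_1)\subset\{0\}$.
\item If $f'\circ\Phi=\Theta\circ f$ for homeomorphisms $\Phi,\Theta$, then there is a homeomorphism $\Psi$ of $\Cc$ with $h'\circ\Phi=\Psi\circ h$ and $\Theta\circ P=P'\circ\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $D$ be a small disk around $c\ne0$. Then $f^{-1}(D)$ has one connected component for each point of $P^{-1}(c)$. It is also a product, so it has $\deg P$ components. Hence $c$ is a regular value of $P$, and $h$ is locally trivial near $P^{-1}(c)$. A polynomial $P$ with no critical value other than $0$ is a power of a polynomial of degree one.

(2) The connected components of the generic fibers of $f$ are the generic fibers of $h$, and $\Phi$ sends them to those of $h'$. As $h$ and $h'$ are open maps, this defines a homeomorphism $\Psi$ between complements of finite sets, which satisfies both equations. Being an isomorphism of finite coverings of punctured planes, it extends to $\Cc$. The equations persist by continuity.
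\end{proof}

The \emph{geometric monodromy group} of a primitive polynomial is the image $G$ of $\pi_1(\Cc\setminus\B)$ in the mapping class group of $\F$. For one critical value, the use of Teichm\"uller space in the next lemma goes back to \cite{ZL}.

\begin{lemma}\label{lem:mon}
For a primitive polynomial $f$ the following are equivalent: $f$ is isotrivial; $G$ is finite; $G$ contains no non-abelian free group. If they hold and $\chi(\F)<0$, there are a cofinite set $V\subset\Cc$, an unramified Galois covering $T_V\to V$ with group $G$, and a faithful action of $G$ on the curve $\F$, such that $f^{-1}(V)\cong(T_V\times\F)/G$ over $V$.
\end{lemma}

\begin{proof}
If $\chi(\F)\ge0$ the three conditions hold, so assume $\chi(\F)<0$. Choose a cofinite $V$ over which the completed fibers form a smooth family and the punctures form an unramified covering. Let $T_V\to V$ be the covering defined by the kernel of the monodromy. The period map sends $T_V$ holomorphically to the Teichm\"uller space of $\F$, which is a bounded domain by Bers' theorem.

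If $f$ is isotrivial, the period map has countable image, so it is constant. Suppose instead that $G$ contains no non-abelian free group. Then $G$ has an abelian subgroup $G_1$ of finite index, by the Tits alternative for mapping class groups \cite{I,Mc}. The surface $T_V/G_1$ is an algebraic curve, hence recurrent. An abelian covering of a recurrent manifold has no non-constant bounded harmonic function \cite[Theorem~2]{LS}. So the period map is again constant.

When the period map is constant, the family pulled back to $T_V$ is the product $T_V\times\F$, and $G$ acts faithfully on $\F$ by automorphisms. So $f$ is isotrivial and $G$ is finite. The trivialization is algebraic, because the scheme of isomorphisms from the pointed completion of $\F$ to the completed fibers is finite over $V$.
\end{proof}

\section{Essential values}\label{sec:ess}

In Sections~\ref{sec:ess}--\ref{sec:one}, $f$ is primitive and isotrivial, and $e=-\chi(\F)\ge1$. Let $\bar T$ and $\bar\F$ be the smooth completions of $T_V$ and $\F$, and let $T\subset\bar T$ be the part above $\Cc$. Put
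$$Y=(T\times\F)/G\ \subset\ \bar Y=(\bar T\times\bar\F)/G .$$
These surfaces have quotient singularities and are birational to $\Cc^2$, and $f$ defines a morphism $\bar Y\to\Pp^1$.

For $c\in\Cc$, let $G_c$ be the stabilizer of a point $t_c\in T$ above $c$. It is cyclic, of order $d_c$ say. The fiber of $\bar Y$ over $c$ is a smooth curve $M_c\cong\bar\F/G_c$ with multiplicity $d_c$. Its points outside $Y$ are its \emph{punctures}; let $\delta_c$ be their number. Let $r_c$ be the number of irreducible components of $\F_c$.

We say that $M_c$ is a component of $\F_c$ if the birational map $\bar Y\dashrightarrow\Cc^2$ sends it onto a curve. The value $c$ is \emph{ordinary} if this is so and $d_c=1$. Otherwise it is \emph{essential}.

Let $z\in\bar\F\setminus\F$. A curve of $\Cc^2$ is \emph{monomial over} the corresponding puncture of $M_c$ if the order of vanishing along it is induced by a monomial valuation, with positive weights, in local coordinates of $\bar T$ at $t_c$ and of $\bar\F$ at $z$.

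\begin{lemma}\label{lem:fiber}
For every $c\in\Cc$ we have $\chi(\F_c)=\chi(\F/G_c)+r_c-1$. Moreover:
\begin{enumerate}
\item If $M_c$ is a component of $\F_c$, then the part of $Y$ above $V\cup\{c\}$ is an open subset of $\Cc^2$, and $G_c$ acts freely on $\F$.
\item Otherwise $\chi(\F_c)=r_c+1-\delta_c\ge0$. In case of equality, the components of $\F_c$ are monomial over distinct punctures.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a smooth projective surface $Z$ with birational morphisms to $\bar Y$ and to $\Pp^2$, both isomorphisms over $f^{-1}(V)$. Let $Z_c$ be its fiber over $c$, and let $\Delta$ be the preimage of the line at infinity. We may assume that $\Delta\cup Z_c$ has simple normal crossings. The curve $\Delta$ is a tree of rational curves. The fiber $Z_c$ consists of $M_c$ with trees of rational curves attached at distinct points.

The horizontal components of $\Delta$ are the images of the curves $\bar T\times\{z\}$, $z\notin\F$. They meet $Z_c$ in $\delta_c$ points, one above each puncture. Each connected component of the set $\Delta\cap Z_c$ contains at least one of these points, since $\Delta$ is connected. It contains at most one: the fiber $Z_\infty\subset\Delta$ is connected and meets every horizontal component, so two such points would create a cycle in $\Delta$.

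Therefore, if $Z_c$ has $k$ components, $k'$ of which lie in $\Delta$, then
$$\chi(Z_c)=\chi(M_c)+k-1,\qquad \chi(\Delta\cap Z_c)=\delta_c+k'.$$
The curve $Z_c\setminus\Delta$ is obtained from $\F_c$ by blowing up points of $\Cc^2$, and each blow-up adds $1$ both to $\chi$ and to the number of components. Hence $\chi(\F_c)=\chi(M_c)-\delta_c+r_c-1$, which is the formula.

(1) The functions $x,y$ have no pole on the part of the normal surface $Y$ above $V\cup\{c\}$. They define a birational morphism to $\Cc^2$ that contracts no curve. By Zariski's main theorem it is an open immersion. So $Y$ is smooth above $c$. As $G$ acts faithfully on both $T$ and $\F$, a point of $\F$ with non-trivial stabilizer in $G_c$ would give a singular point.

(2) Now $M_c$ lies in $\Delta$ or is contracted to a point of $\Cc^2$. So it is rational, and $\chi(\F_c)=r_c+1-\delta_c$. At least $\delta_c-1$ of the connected components of $\Delta\cap Z_c$ do not contain $M_c$. For each of them, follow the chain in $Z_c$ from the horizontal branch towards $M_c$. The first curve not contained in $\Delta$ meets $\Delta$, so it is not contracted to a point of $\Cc^2$. It is thus a component of $\F_c$, and it lies above the corresponding puncture. This proves $r_c\ge\delta_c-1$.

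Near a puncture, $\bar Y$ is toric, with $M_c$ and the horizontal branch as invariant curves. In any resolution, the curves of the chain joining them are toric, that is, monomial.
\end{proof}

\begin{proposition}\label{prop:two}
Suppose that $f$ has at least two essential values. Then it has exactly two, say $0$ and $1$, and $\F$ is a thrice-punctured sphere. For $c=0,1$ we are in the case of equality of Lemma~\ref{lem:fiber}\textup{(2)}, and $(d_c,r_c)$ is $(1,2)$ or $(2,1)$. Finally, $U=\Cc^2\setminus(\F_0\cup\F_1)$ is the part of $Y$ above $\Cc\setminus\{0,1\}$.
\end{proposition}

\begin{proof}
Additivity of the Euler characteristic gives Suzuki's formula
$$\sum_{c}\big(\chi(\F_c)+e\big)=e+1 .$$
We bound its terms by Lemma~\ref{lem:fiber}.
\begin{itemize}
\item An ordinary value contributes $r_c-1\ge0$.
\item If $M_c$ is a component of $\F_c$ and $d_c\ge2$, then $r_c\ge2$, because $f-c$ is not a power. The contribution is $e-e/d_c+r_c-1\ge e/2+1$.
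\item If $M_c$ is not a component of $\F_c$, the contribution is at least $e$.
\end{itemize}
So two essential values must both be of the last kind, with $e=1$ and $\chi(\F_c)=0$, and all the other terms vanish. The other values are therefore ordinary, and their fibers coincide with those of $Y$.

For the two essential values $\delta_c=r_c+1\ge2$. Hence $\F$ is a thrice-punctured sphere and not a once-punctured torus. The group $G_c$ permutes the three punctures faithfully with at least two orbits, which leaves the two stated possibilities.
\end{proof}

\section{Case of two essential values}

We shall use $2$-forms $\omega\ne0$ that may be multivalued, some tensor power of $\omega$ being rational on $\Cc^2$. For a prime divisor $E$ on a birational model, put $\ld(E)=1+\ord_E\omega$. Thus $\omega$ is regular along $E$ when $\ld(E)\ge1$. If $E$ is monomial with weights $(a,b)$ in local coordinates $(u,v)$, then the form $u^{-\lambda}v^{-\mu}\,du\wedge dv$ has
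\begin{equation}\label{eq:ld}
\ld(E)=(1-\lambda)a+(1-\mu)b .
\end{equation}

\begin{lemma}\label{lem:form}
Suppose that the lift of $\omega$ to $\bar T\times\bar\F$ is $\eta\wedge\theta$, where $\eta$ and $\theta$ are $1$-forms on the two factors with poles of order at most $1$. Then $\omega$ has a pole along some curve of $\Cc^2$.
\end{lemma}

\begin{proof}
The polar divisor of $\eta\wedge\theta$ has normal crossings and coefficients at most $1$. So $\ld\ge0$ for all divisors above $\bar T\times\bar\F$. Under a finite map, $\ld$ is multiplied by the ramification index. Hence $\ld\ge0$ for the line at infinity of $\Pp^2$. But if $\omega$ were regular on $\Cc^2$, a power of $\omega/(dx\wedge dy)$ would be a polynomial, and this line would have $\ld\le-2$.
\end{proof}

\begin{proposition}\label{prop:VI}
If $f$ has two essential values, then it is algebraically equivalent to a normal form of type \textup{VI}.
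\end{proposition}

\begin{proof}
Write $t=f$ and assume $d_0\le d_1$. The group $G$ is generated by the local monodromies at $0$ and $1$. Modulo constants, the units of $U$ are freely generated by the equations of the components of $\F_0\cup\F_1$. So the orders of any basis of units along these components form a unimodular matrix.

\smallskip\noindent\emph{First case: $d_0=d_1=2$.}
Both fibers are irreducible, so $H_1(U,\Zz)=\Zz^2$. The fibration of $U$ over $\Cc\setminus\{0,1\}$ also gives $H_1(U,\Zz)=\Zz^2\oplus H_1(\F,\Zz)_G$. Since $G$ is generated by two transpositions of the punctures, the group of coinvariants is $\Zz$ or $\Zz/3$. This is a contradiction.

\smallskip\noindent\emph{Second case: $d_0=d_1=1$.}
Now $U=\{(t,z): t,z\ne0,1\}$. Each of $\F_0$ and $\F_1$ has two components, which are monomial over a pair of punctures. Call $(a_i,b_i)$ the four pairs of weights.

If the two pairs of punctures differ, we may take them to be $\{0,\infty\}$ and $\{1,\infty\}$. The orders of $t,\ t-1,\ z,\ z-1$ then form the rows
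$$(a_1,0,b_1,0),\quad(a_2,0,-b_2,-b_2),\quad(0,a_3,0,b_3),\quad(0,a_4,-b_4,-b_4).$$
The absolute value of their determinant is $a_1b_2a_4b_3+a_2b_1a_3b_4+a_2b_1a_4b_3\ge3$, which is impossible.

So both pairs are $\{0,1\}$, say. The form $dt\wedge dz/\sqrt{t(t-1)z(z-1)}$ is regular on $U$, and has $\ld=(a_i+b_i)/2\ge1$ along the four components. This contradicts Lemma~\ref{lem:form}.

\smallskip\noindent\emph{Third case: $d_0=1$, $d_1=2$.}
The curve $T$ has a coordinate $t'$ with $t'^2=1-t$. The curve $\F$ is $\{z\in\Cc: z\ne\pm1\}$, and $G=\Zz/2$ acts by $(t',z)\mapsto(-t',-z)$. Put
$$w=t'z,\qquad W=w^2+t-1=t'^2(z^2-1).$$
Then $U$ is the set $\{t(t-1)W\ne0\}$ of the $(t,w)$-plane, and $t,\ t-1,\ W$ is a basis of its units.

The fiber $\F_1$ is irreducible, and it is reduced because $f$ is primitive. So the orders of $(t,W)$ along the components $E_1,E_2$ of $\F_0$ form a unimodular matrix. If $E_2$ were monomial over $z=\infty$, its rows would be $(a_1,b_1)$ and $(a_2,-2b_2)$, with determinant at most $-3$. The same holds for $E_1$. Hence $E_1$ and $E_2$ are monomial in $(t,W)$ at the two points $(t,w)=(0,\pm1)$, and their weights satisfy
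\begin{equation}\label{eq:det}
a_1b_2-a_2b_1=\pm1 .
\end{equation}

Above the puncture $z=\pm1$ of $M_1$, the function $t'$ is locally defined on $\bar Y$, so $1-t$ has even order. Hence $\F_1$ is monomial over $z=\infty$. Its weights are $1/2$ for $t'$ and $k+1/2$ for $1/z$, where $k=-\ord_{\F_1}w$ is a non-negative integer. The form
$$\frac{dt}{1-t}\wedge\frac{dz}{z^2-1}$$
is regular on $U$ and has $\ld(E_i)=a_i\ge1$ and $\ld(\F_1)=k+1/2$. By Lemma~\ref{lem:form}, $k=0$. Thus $\F_1$ is the line $t=1$ of the $(t,w)$-plane, and
\begin{equation}\label{eq:ring}
\Cc[x,y]=\big\{u\in\Cc[t,w,(tW)^{-1}] : \ord_{E_1}u\ge0,\ \ord_{E_2}u\ge0\big\}.
\end{equation}

The two forms
$$\frac{dt\wedge dw}{\sqrt t\;W}=\frac{dt}{\sqrt{t(1-t)}}\wedge\frac{dz}{z^2-1},\qquad
\frac{dt\wedge dw}{t\sqrt W}=\frac{dt}{t}\wedge\frac{dz}{\sqrt{z^2-1}}$$
are regular off $\F_0$. By \eqref{eq:ld} they have $\ld(E_i)=a_i/2$ and $\ld(E_i)=b_i/2$ respectively. So Lemma~\ref{lem:form} shows that some $a_i$ and some $b_i$ equal $1$. Together with \eqref{eq:det}, this forces one pair of weights to be $(1,1)$ and the other to be $(n,n+1)$ or $(n+1,n)$, with $n\ge1$. By \eqref{eq:ring} and the symmetry $w\mapsto-w$, these weights determine $f$ up to an automorphism of $\Cc^2$.

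It remains to see that type VI realizes them. With the notation of the introduction, put $w=2\sigma\tau^n-1$ and
$$(t,W)=(-4\gamma\tau^n,-4\gamma\tau^{n+1})\ \text{ if }\epsilon=0,\qquad
(t,W)=(4\gamma\tau^{n+1},4\gamma\tau^{n})\ \text{ if }\epsilon=1 .$$
Then $W-t=4\gamma\tau^n(1-\tau)=w^2-1$. Up to constants, $\gamma$ and $\tau$ are Laurent monomials in $t$ and $W$. Moreover
\begin{equation}\label{eq:inv}
x=\frac{w-1}{2\gamma},\qquad \sigma=\frac{w+1}{2\tau^n},\qquad
y=\frac{\gamma+\sigma(1+\tau+\dots+\tau^{n-1})}{\tau^n}.
\end{equation}
So $(t,w)$ maps $\{\gamma\tau\ne0\}$ isomorphically onto $\{tW\ne0\}$. Comparing units shows that $\gamma$ and $\tau$ are irreducible.

On $\{\tau=0\}$ we have $w=-1$, and $\gamma=-1/x$ is non-constant. On $\{\gamma=0\}$ we have $w=1$, and $\tau$ is non-constant by \eqref{eq:inv}. Therefore these two curves are monomial in $(t,W)$, with the required weights.
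\end{proof}

\section{Case of at most one essential value}\label{sec:one}

The next lemma is part of Za\u{\i}denberg's description of the curves with Euler characteristic one \cite{Z1}.

\begin{lemma}\label{lem:chi}
A curve $D\subset\Cc^2$ with $\chi(D)=1$ that contains no line has equation $\prod_i(x^p-\alpha_iy^q)=0$ in suitable coordinates, with $p,q\ge2$ coprime.
\end{lemma}

\begin{proof}
An affine curve has the homotopy type of a graph, so some connected component $D_0$ of $D$ is contractible. By Theorem~\ref{th:classical}(3) it has an equation of the stated form.

Suppose $D\ne D_0$. Since $\chi(D\setminus D_0)=0$, some irreducible component $C$ of $D\setminus D_0$ has normalization $\Cc$ or $\Cc^*$. Choose a non-constant morphism $\zeta\mapsto(x(\zeta),y(\zeta))$ from $\Cc^*$ to $C$. The function $x^p-\alpha_1y^q$ has no zero on $C$. After replacing $\zeta$ by $\zeta^{pq}$, it equals $c\,\zeta^{kpq}$ with $c\ne0$ and $k\in\Zz$.

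Then $(x\zeta^{-kq},y\zeta^{-kp})$ maps $\Cc^*$ to the curve $x^p-\alpha_1y^q=c$. This curve has positive genus, so the map is constant. Hence $C$ is the closure of a set $\{(x_0\zeta^{kq},y_0\zeta^{kp})\}$ with $k\neq0$. It contains the origin, which lies on $D_0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:alg}
If $f$ has at most one essential value, then it is algebraically equivalent either to a normal form of one of the types \textup{I--V}, or to
\begin{equation}\label{eq:extra}
x^a\prod_{i=1}^n(x^p\sigma^q-\alpha_i)^{m_i},\qquad a\ge1,\quad \sigma=x^sy+\ell(x),\quad s\ge1,\quad \ell(0)\ne0 .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that all non-zero values are ordinary. Then $T\to\Cc$ is unramified over $\Cc^*$, so the part of $Y$ above $\Cc^*$ is $Y^\circ=(\Cc^*\times\F)/G$, with $G$ cyclic. Multiplication on the first factor gives an action of $\Cc^*$ on $Y^\circ$ without fixed points. We say that a function $u$ has \emph{weight} $\kappa$ if $u(\lambda\cdot z)=\lambda^\kappa u(z)$. Every unit of $Y^\circ$ has a weight, and that of $f$ is not zero.

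By Lemma~\ref{lem:fiber}, $Y^\circ$ is an affine open subset of $\Cc^2$. Its complement $D$ is a curve that contains $\F_0$, and $\chi(D)=1$ because $\chi(Y^\circ)=0$. If $D$ contains no line, Lemma~\ref{lem:chi} shows that $f$ is of type II. Otherwise we may assume that $D$ contains the line $x=0$. Then $x$ is a unit of $Y^\circ$; let $\kappa$ be its weight. Note that $f\notin\Cc[x]$, since $e\ge1$.

\smallskip\noindent\emph{First case: $\kappa=0$.}
For general $c$, the curve $\{x=c\}\cap Y^\circ$ is irreducible and invariant. It is therefore one orbit, isomorphic to $\Cc^*$. So $D$ has exactly one non-vertical component, and its equation is $\sigma=Q(x)y+R(x)$. Hence $f=A(x)\sigma^b$, which is of type I.

\smallskip\noindent\emph{Second case: $\kappa\ne0$.}
The action permutes transitively the curves $\{x=c\}\cap Y^\circ$, $c\ne0$. So $D$ meets all the lines $x=c\ne0$ in the same finite number $k\ge1$ of points. The reduced equation of the non-vertical part of $D$ has degree $k$ in $y$, and its leading coefficient is a monomial in $x$. Thus the mean $y_0(x)$ of its $k$ roots lies in $\Cc[x,x^{-1}]$.

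The isomorphisms between these punctured lines given by $\lambda\in\Cc^*$ extend to $\Pp^1$ and respect the $k+1$ punctures. By continuity in $\lambda$ they fix $y=\infty$. So they are affine and preserve the mean. Consequently $\lambda$ multiplies $y-y_0(x)$ by a unit of $\Cc[\lambda^{\pm1},x^{\pm1}]$ that equals $1$ for $\lambda=1$, that is, by a power of $\lambda$. Clearing denominators, we obtain a polynomial $\sigma=x^sy+\ell(x)$ that has a weight $\kappa'$. Either $s\ge1$ and $\ell(0)\ne0$, or $s=0$ and we may take $\sigma=y$.

Suppose $\kappa'=0$. If $s=0$, then $f=x^aA(y)$ is of type I after exchanging $x$ and $y$. If $s\ge1$, divide $\sigma-\ell(0)$ by the largest possible power of $x$. This gives a polynomial of the same shape with non-zero weight. So we may assume $\kappa'\ne0$.

As a weighted homogeneous element of $\Cc[x^{\pm1},\sigma]$, $f$ is a constant multiple of
$$x^a\sigma^b\prod_{i=1}^n(x^p-\alpha_i\sigma^q)^{m_i}\qquad\text{or}\qquad
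x^a\sigma^b\prod_{i=1}^n(x^p\sigma^q-\alpha_i)^{m_i},$$
with $p,q\ge1$ coprime, $a\in\Zz$ and $b\ge0$. In fact $a\ge0$, since none of the other factors vanishes identically on $x=0$. Also $n\ge1$, since $e\ge1$.

Consider the first expression. When $s=0$ we may assume $p\ge q$. If $q=1$, adding a general multiple of $x^p$ to $\sigma$ makes $b=0$. If moreover $p=1$ and $s=0$, a linear change also makes $a=0$. We get type II or III, because the remaining cases are monomials in $x,\sigma$ after a change of coordinates.

In the second expression $aq\ne bp$, since $f$ has non-zero weight. If $s=0$ we may assume $aq>bp$; this is type IV, or type I when $(b,q,n)=(0,1,1)$. If $s\ge1$ we get type V or \eqref{eq:extra}.
\end{proof}

\section{Topological classification}\label{sec:topo}

\subsection*{Models}
A normal form of type I--V can be written $f=g\circ\pi$, where $\pi(x,y)=(x,\sigma)$ and $\sigma=Q(x)y+R(x)$; in types II and IV we take $\sigma=y$. The polynomial $g(x,\sigma)$ has a weight $N\ne0$ for a linear action of $\Cc^*$ on the $(x,\sigma)$-plane. The weights of $(x,\sigma)$ are $(0,1)$ in type I, $(q,p)$ in types II and III, and $(q,-p)$ in types IV and V. This action preserves each line of $\{Q=0\}$, and $\pi$ is an isomorphism outside these lines.

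The action shows that $\B(g)\subset\{0\}$. As $g$ is not a power, it is primitive by Lemma~\ref{lem:stein}. It follows that $f$ is primitive and isotrivial. It also follows that $\B(f)$ consists of the values of $f$ on the lines of $\{Q=0\}$, together with $0$ except in type I with $b=1$. Indeed $f$ is a fibration over the complement of these values, and their fibers are reducible or have no component of negative Euler characteristic, while \eqref{eq:chi} below gives $\chi(\F)<0$ in types II--V.

In type VI, the proof of Proposition~\ref{prop:VI} shows that $\F$ is a thrice-punctured sphere and that there are two critical values. The fiber $\F_0$ consists of two disjoint annuli, and the other critical fiber is an annulus.

In types II--V let $u$ be the invariant monomial $x^p/\sigma^q$ or $x^p\sigma^q$, and let $v$ be a Laurent monomial of weight $1$. Then $(u,v)$ are coordinates on the torus $x\sigma\ne0$, and for some integer $l$
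\begin{equation}\label{eq:uv}
g=v^Nu^l\prod_i(u-\alpha_i)^{m_i}.
\end{equation}
So the part of $\F$ in the torus is a covering of degree $|N|$ of $\Cc^*\setminus\{\alpha_1,\dots,\alpha_n\}$. Adding the points on the axes gives
\begin{equation}\label{eq:chi}
-\chi(\F)=|N|\Big(n-\frac{\epsilon_1}{p}-\frac{\epsilon_2}{q}\Big)>0 .
\end{equation}
Here $\epsilon_1=1$ in type II with $a=0$, $\epsilon_2=1$ if $b=0$, and they are $0$ otherwise. In type I, $\chi(\F)=b(1-r)$, where $r$ is the number of distinct roots of $AQ$.

A \emph{center} of \emph{length} $k\ge1$ on a line $L=\{x=\alpha\}$ is an ideal of holomorphic germs $I=((x-\alpha)^k,\sigma-R(x))$ at a point $z=(\alpha,R(\alpha))$. The map $\pi$ defines a center of length $\ord_\alpha Q$ on each line of $\{Q=0\}$. Conversely, by the Chinese remainder theorem, any finite set of centers on distinct vertical lines arises in this way. The centers of normal forms are of two kinds:
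\begin{itemize}
\item[(a)] $g$ vanishes on $L$, and $z$ is a smooth point of the reduced curve $\{g=0\}$;
\item[(b)] $g|_L$ is a local isomorphism at $z$.
\end{itemize}
The \emph{order} of a center of kind (b) is the colength of $I+(g-g(z))$, that is, $\min\big(k,\ord_\alpha(g(x,R(x))-g(z))\big)$. Expanding $g(x,R+Qy)$ shows that it is the multiplicity of the line $x=\alpha$ in its fiber of $f$. It can take any value between $1$ and $k$.

\begin{lemma}\label{lem:lift}
Let $\pi,\pi'$ be two maps as above. Let $\phi$ be a homeomorphism of the $(x,\sigma)$-plane that maps $\{Q=0\}$ onto $\{Q'=0\}$, is holomorphic near the centers of $\pi$, and carries them onto those of $\pi'$. Then $\pi'^{-1}\circ\phi\circ\pi$ extends to a homeomorphism of $\Cc^2$, biholomorphic near $\{Q=0\}$.
\end{lemma}

\begin{proof}
Write $\phi=(x',\sigma')$. Near a center, $Q'(x')$ is a unit times $Q(x)$, and $\sigma'-R'(x')=h_1\cdot(\sigma-R)+h_2Q$ with $h_1,h_2$ holomorphic. Since $\sigma-R=Qy$, the function $y'=(\sigma'-R'(x'))/Q'(x')$ is holomorphic near the line contracted by $\pi$ to this center. The same applies to $\phi^{-1}$.
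\end{proof}

\begin{lemma}\label{lem:move}
Let $I,I'$ be centers of the same length on $L$, at points $z,z'$. Suppose that both are of kind \textup{(a)}, or that both are of kind \textup{(b)} with $z=z'$ and with the same order. Then there is a diffeomorphism, supported arbitrarily close to $L$, that preserves $g$ and $L$, is holomorphic near $z$, and carries $I$ to $I'$.
\end{lemma}

\begin{proof}
(a) Choose a closed disk $K\subset L$ that contains $z,z'$ in its interior and no singular point of $\{g=0\}$. Near $K$ we have $g=X^a$, where $X$ is $x-\alpha$ times a unit, and $(X,\sigma)$ are coordinates. It is enough to move $\sigma$ and keep $X$ fixed.

Take an isotopy of $K$ with support in its interior, whose final map is a translation near $z$ sending $z$ to $z'$. Cutting it off in the variable $X$ reduces us to $z=z'$. Then $I=(X^k,\sigma-\rho(X))$ and $I'=(X^k,\sigma-\rho'(X))$ with $\rho(0)=\rho'(0)$. We use
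$$(X,\sigma)\longmapsto\big(X,\ \sigma+\beta_1(X)\beta_2(\sigma)(\rho'(X)-\rho(X))\big),$$
where $\beta_1,\beta_2$ are bump functions and $\beta_1$ has sufficiently small support.

(b) In the coordinates $X=x-\alpha$ and $S=g-g(z)$ we have $I=(X^k,S-\rho(X))$ and $I'=(X^k,S-\rho'(X))$. If the order is $k$, then $I=I'$. Otherwise $\rho$ and $\rho'$ vanish to the same order, so $\rho=\rho'\circ\theta$ for a biholomorphic germ $\theta$ fixing $0$. Choose a compactly supported isotopy $\theta_\lambda$ of a small disk, fixing $0$, with $\theta_0=\mathrm{id}$ and $\theta_1=\theta$ near $0$. We use $(X,S)\mapsto(\theta_{\beta(S)}(X),S)$ for a bump function $\beta$.
\end{proof}

\subsection*{Construction of the homeomorphisms}

\begin{proposition}\label{prop:exist}
Let $\Psi$ be a diffeomorphism that is admissible for $f,f'$ and is holomorphic, or anti-holomorphic, near $\B(f)$. Then $f'\circ\Phi=\Psi\circ f$ for a homeomorphism $\Phi$ of $\Cc^2$. Outside type \textup{II}, $\Phi$ is a diffeomorphism.
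\end{proposition}

\begin{proof}
Conjugating the coefficients of $f$ preserves the numerical data and transports the labels. So we may assume that $\Psi$ preserves the orientation.

For types I--V we construct a map $\phi$ as in Lemma~\ref{lem:lift} with $g'\circ\phi=\Psi\circ g$, as a composition of four maps. Each of them sends the lines that carry centers to vertical lines and is holomorphic near the centers. So each transforms centers into centers of the same kind, length and order.

\smallskip\noindent\emph{Step 1: reduction to $\Psi=\mathrm{id}$.}
If $g=\sigma$, use $(x,\sigma)\mapsto(x,\Psi(\sigma))$. Otherwise write $\Psi(t)=t\exp r(t)$, with $r$ smooth on $\Cc$ and holomorphic near $\B(f)$. Using the action of $\Cc^*$, put $\phi(z)=\exp\big(r(g(z))/N\big)\cdot z$. Then $g\circ\phi=\Psi\circ g$, and $\phi$ has an inverse of the same form.

\smallskip\noindent\emph{Step 2: reduction to $g=g'$.}
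In type I, match the roots of $AQ$ with those of $A'Q'$, respecting the critical values and the pairs $(a,s)$. Realize the matching by a diffeomorphism $\psi$ of $\Cc$ that is a translation near each root. The function $A/(A'\circ\psi)$ is smooth and has no zero, so it has a $b$-th root $\rho$. We use
\begin{equation}\label{eq:psi}
(x,\sigma)\longmapsto(\psi(x),\rho(x)\sigma).
\end{equation}

In types II--V, choose a diffeomorphism $\psi$ of $\Pp^1$ that is the identity near $0$ and $\infty$, and is a translation near each $\alpha_i$ sending it to $\alpha_i'$. The function
$$\frac{u^l\prod_i(u-\alpha_i)^{m_i}}{\psi(u)^l\prod_i(\psi(u)-\alpha'_i)^{m_i}}$$
extends to a smooth map $\Pp^1\to\Cc^*$, so it has an $N$-th root $\rho$. By \eqref{eq:uv}, the map $(u,v)\mapsto(\psi(u),\rho(u)v)$ carries $g$ to $g'$. For $u$ near $0$ or $\infty$ it is $z\mapsto\rho(u(z))\cdot z$ with $\rho$ holomorphic. Hence it extends biholomorphically across the axes, except at the origin in types II and III. There it extends as a homeomorphism, because it commutes with an action with positive weights. In type III the origin is not in the image of $\pi$.

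\smallskip\noindent\emph{Step 3: the points of the centers of kind \textup{(b)}.}
Two corresponding points now lie on the same vertical line, and $g$ takes the same value at both. So their $\sigma$-coordinates differ by a root of unity. In types III and V there is only one center, and the action of a suitable $N$-th root of unity corrects it.

In type I with $b\ge2$, the discrepancy on a line $x=\alpha$ is a $b$-th root of unity. Let $\beta$ be a root of $A$, of multiplicity $a$. Apply \eqref{eq:psi}, with $A'=A$, to a Dehn twist $\psi$ along a curve that encloses $\alpha$, $\beta$ and no other root of $AQ$. The function $A/(A\circ\psi)$ equals $1$ on both sides of the twisting annulus, and its argument changes by $\pm2\pi a$ across it. So we may take $\rho=1$ outside and $\rho=\exp(\pm2\pi ia/b)$ inside. This map preserves $g$, multiplies $\sigma$ by $\exp(\pm2\pi ia/b)$ on $x=\alpha$, and fixes the other centers of kind (b). The multiplicities $a$ generate $\Zz/b$, so compositions of such maps remove every discrepancy.

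\smallskip\noindent\emph{Step 4.}
Lemma~\ref{lem:move} now brings each center to its target, and Lemma~\ref{lem:lift} gives $\Phi$.

\smallskip
In type VI we have $f=f'$. We use the functions $t=\pm4f$, $w$ and $W$ from the proof of Proposition~\ref{prop:VI}. In the coordinate $t$, the map $\Psi$ fixes $0$ and $1$. Let $\rho(t)$ be the smooth square root of $(1-\Psi(t))/(1-t)$ with $\rho(0)=1$, and put $\phi(t,w)=(\Psi(t),\rho(t)w)$. Then $W\circ\phi=\rho^2W$, so $\phi$ induces a diffeomorphism $\Phi$ of $\Cc^2\setminus\F_0=\{tW\ne0\}$.

Near $t=0$, the map $\phi$ is holomorphic, fixes the points $(0,\pm1)$, and multiplies $t$ and $W$ by units. So it preserves the two monomial valuations. The meromorphic functions $x\circ\Phi$ and $y\circ\Phi$ therefore have no pole along $\F_0$. The same holds for $\Phi^{-1}$, so $\Phi$ extends biholomorphically across $\F_0$.
\end{proof}

\subsection*{Invariants}
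A topological equivalence maps fibers to fibers. It preserves their singular points, the topological types of the branches at these points, and the intersection numbers of the branches. It therefore preserves irreducible components, lines and annuli. It also preserves the multiplicity of a component of $\F_c$, which is the winding number of $f-c$ along a meridian.

An \emph{end} is a branch at infinity of a fiber. We write $\deg_\xi h$ for the order of the pole of $h$ along an end $\xi$. Distinct ends $\xi,\xi'$ cut knots on a large sphere; let $\lk(\xi,\xi')$ be their linking number. If $C$ is a union of components of fibers and $\xi$ is not an end of $C$, let $\lk(\xi,C)$ be the sum of these numbers over the ends $\xi'$ of $C$. Then
\begin{align}
\lk(\xi,C)&=\deg_\xi h &&\text{if $h$ is a reduced equation of $C$,}\label{eq:lk1}\\
\lk(\xi,\xi')&=\deg_\xi y\cdot\deg_{\xi'}x &&\text{if $x$ is bounded on $\xi$ but not on $\xi'$.}\label{eq:lk2}
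\end{align}
For \eqref{eq:lk2}, note that the two knots lie in the complementary solid tori $|x|<R$ and $|x|>R$ of the sphere, with winding numbers $\deg_\xi y$ and $\deg_{\xi'}x$.

Let $L=\{x=\alpha\}$ be a line in a fiber. An end not on $L$ is \emph{positive} if $x\to\infty$ along it, and \emph{negative} if $x\to\alpha$. For a negative end put
$$\mu(\xi)=\ord_\xi(x-\alpha),\qquad \nu(\xi)=\deg_\xi y/\mu(\xi).$$

\begin{lemma}\label{lem:lk}
Let $(\Phi,\Psi)$ be a topological equivalence between two normal forms with $\chi(\F)\le0$. Then $\Phi$ multiplies all the numbers $\lk(\xi,\xi')$ by a common sign. If $\Phi$ maps a vertical line $L$, contained in a fiber, onto a vertical line, then this sign is $+1$, and $\Phi$ preserves positive ends, negative ends, $\mu$ and $\nu$.
\end{lemma}

\begin{proof}
In $S^4=\Cc^2\cup\{\infty\}$ two ends become disks that meet only at $\infty$. Up to a universal sign, $\lk$ is their homological intersection number at that point. The orientation of a component of $\F_c$ is determined by that of $\Cc^2$ and by the sign of the winding number of $f-c$ around it. So the orientations of all ends are multiplied by the same sign, and $\lk$ is multiplied by the degree of $\Phi$.

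The function $x-\alpha$ is a non-constant unit on $\F$. So $\F$ has a negative end $\xi$ and a positive end $\xi'$, and $\lk(\xi,\xi')>0$ by \eqref{eq:lk2}. If $\Phi$ had degree $-1$, by \eqref{eq:lk1} it would send them to a positive end and a negative end with negative linking number. This contradicts \eqref{eq:lk2}. Finally, for every negative end $\xi$,
$$\mu(\xi)=-\lk(\xi,L),\qquad \nu(\xi)=\frac{\lk(\xi,\xi')}{\mu(\xi)\lk(\xi',L)} .\qedhere$$
\end{proof}

\begin{proposition}\label{prop:unique}
If $f,f'$ are normal forms and $f'\circ\Phi=\Psi\circ f$ for homeomorphisms $\Phi,\Psi$, then $\Psi$ is admissible.
\end{proposition}

\begin{proof}
Clearly $\Psi(\B(f))=\B(f')$. We recover the other data from topological invariants.

If $\chi(\F)\ge0$, then $f$ is of type I. For $\chi(\F)=1$ there is no critical value and $b=1$. For $\chi(\F)=0$ there is one vertical line, with a pair $(a,s)$. If $s>0$, the critical fiber consists of this line and an annulus. Their multiplicities are $a$ and $b$, and $\nu=s$ on the negative end of the annulus. If $s=0$, it consists of two lines with multiplicities $a\ge b$.

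Now let $\chi(\F)<0$. Call a fiber \emph{small} if, after its singular points are removed, none of its components has negative Euler characteristic. In type I no fiber is small. In types II--V only $\F_0$ is small. In type VI both critical fibers are small, and $\F_0$ is the reducible one. This separates the three groups of types, and gives $\Psi(0)=0$ in types II--VI.

\smallskip\noindent\emph{Type} I.
Each fiber $\F_c$ consists of vertical lines and one other component. That component is the only one with negative Euler characteristic once the singular points of $\F_c$ are removed. Its multiplicity $b_c$ is $b$ for $c=0$ and $1$ otherwise. This determines $b$, and gives $\Psi(0)=0$ if $b\ge2$.

Take a vertical line in $\F_c$, with pair $(a,s)$. Then $a$ is its multiplicity. On a generic fiber $\F_t$ we have $y=(\sigma-R)/Q$ and $\sigma^b=t/A$. So the negative ends of $\F_t$ have $\nu=s+a/b_c$, which determines $s$. Hence $\Psi$ preserves the labels.

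\smallskip\noindent\emph{Type} VI.
The annuli $\{\tau=0\}$ and $\{\gamma=0\}$ are parametrized by
$$y=\frac{1-x}{x^2}\qquad\text{and}\qquad x=\tau^n(1-\tau),\quad y=\frac{1+\tau+\dots+\tau^{n-1}}{\tau^{2n}} .$$
By \eqref{eq:lk2}, the linking number of the two ends is $2$ for the first annulus and $2n(n+1)$ for the second. This determines $n$. The multiplicity $n+\epsilon$ of the first annulus determines $\epsilon$.

\smallskip\noindent\emph{Type} II.
Among types II--V, this is the one in which $\F_0$ has a singular point that is not a node. If some branch is singular, then $q>1$. The singular branches give $p$, $q$ and the $m_i$. A smooth branch is $x=0$ or $y=0$ according as it meets them with multiplicity $q$ or $p$; this gives $a$ and $b$.

If all branches are smooth, then $q=1$, $b=0$, and $p$ is the largest intersection number of two branches. For $p>1$ the line $x=0$, if present, is the only branch transverse to all the others. So again $a$ and the $m_i$ are determined.

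\smallskip\noindent\emph{Type} IV \emph{with $b\ge1$.}
This is the only remaining case in which $\F_0$ is singular. It contains two lines, of multiplicities $a$ and $b$, and annuli of multiplicities $m_i$. An end of an annulus has linking numbers $\pm q$ and $\mp p$ with the two lines. The condition $aq>bp$ tells the lines apart.

\smallskip\noindent\emph{Type} III\emph{, type} IV \emph{with $b=0$, and type} V.
The only line in the fibers is $L=\{x=0\}$. Its multiplicity is $a$ if $L\subset\F_0$; otherwise $a=0$ and its multiplicity is $j$. The other components of $\F_0$ are annuli, each with one positive and one negative end. On the negative ends, $(\mu,\nu)$ takes the following values.
\begin{center}
\begin{tabular}{|c|c|c|c|}\cline{2-4}
\multicolumn{1}{c|}{} & III & IV & V\\ \hline
annuli given by the $\alpha_i$ & $(q,s)$ & $(q,p/q)$ & $(q,s+p/q)$\\ \hline
annulus $\sigma=0$, if $b\ge1$ & $(1,s)$ & & $(1,s)$\\ \hline
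\end{tabular}
\end{center}
In all cases $q$ is the largest value of $\mu$. Type V is the only one with two values of $\nu$. These values give $s$ and $p$, and they single out the annulus $\sigma=0$. The multiplicities then give $b$ and the $m_i$.

If $q>1$, then $\nu$ is an integer in type III but not in type IV. If $q=1$, both types have $b=0$ and $n\ge2$. By \eqref{eq:lk1}, the positive end of one annulus has linking number $p$ with another annulus in type III, and $0$ in type IV. So these two types are distinguished as well.

In type IV the table gives $p$, and the multiplicities are the $m_i$. In type III the table gives $s$. When $q>1$ it also singles out the annulus $\sigma=0$, if present. So $b$ and the $m_i$ are known. Finally \eqref{eq:chi} determines $N=aq+bp+pq\sum m_i$, and hence $p$.
\end{proof}

\subsection*{Proofs of the main theorems}

\begin{proof}[Proof of Theorem B]
(1) We saw above that normal forms are primitive and isotrivial. Conversely, let $h$ be primitive and isotrivial. If $\chi(\F)\ge0$, Theorem~\ref{th:classical} shows that $h$ is algebraically equivalent to a normal form of type I. Otherwise Propositions~\ref{prop:VI} and~\ref{prop:alg} apply, and only the polynomials \eqref{eq:extra} remain.

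For these, every point of the line $x=0$ is a smooth point of $\{g=0\}$. By Lemma~\ref{lem:move} the center can be moved to $(x^s,\sigma)$, which corresponds to $\sigma=x^sy$. By Lemma~\ref{lem:lift}, a diffeomorphism of $\Cc^2$ transforms \eqref{eq:extra} into $x^a\prod_i(x^{p+qs}y^q-\alpha_i)^{m_i}$. This is of type IV, or of type I if $q=n=1$.

(2) and (3). The condition is necessary by Lemma~\ref{lem:stein}(2) and Proposition~\ref{prop:unique}. Conversely, let $\Theta\circ P=P'\circ\Psi$ with $\Psi$ admissible. Let $\Sigma$ be the union of $P(\B(f))$ and the critical values of $P$. Relative to $\Sigma$, the map $\Theta$ is isotopic to a diffeomorphism $\Theta_1$ that is holomorphic, or anti-holomorphic, near $\Sigma$. The isotopy lifts through $P$ and $P'$. It ends with a diffeomorphism $\Psi_1$ that satisfies $\Theta_1\circ P=P'\circ\Psi_1$ and agrees with $\Psi$ on $P^{-1}(\Sigma)\supset\B(f)$. Proposition~\ref{prop:exist} applies to $\Psi_1$, and gives $P'\circ f'\circ\Phi=\Theta_1\circ P\circ f$.
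\end{proof}

\begin{proof}[Proof of Theorem A]
Let $f$ have at most one critical value, which we take to be $0$. By Lemma~\ref{lem:stein}, $f=h^d$ with $h$ primitive and $\B(h)\subset\{0\}$. The monodromy group of $h$ is cyclic, so $h$ is isotrivial by Lemma~\ref{lem:mon}. By Theorem~B(1) we may assume that $h$ is a normal form with $\B(h)\subset\{0\}$.

These normal forms are those of type I whose vertical lines $x=\alpha$, $AQ(\alpha)=0$, all lie in $\F_0$; those of types II and IV; and those of types III and V with $a\ge1$. All their powers have at most one critical value. By Theorem~B(2), two such powers $h^d$ and $h'^{d'}$ are equivalent exactly when $d=d'$ and $h,h'$ have the same numerical data and the same label at $0$.

Each polynomial listed in Theorem~A is, up to exchanging the variables in $x^a$, the $d$-th power of such a normal form, where $d$ is the greatest common divisor of the multiplicities of its factors. Each choice of $d$, numerical data and label occurs exactly once in the list.
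\end{proof}

\end{document}
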